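\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\V{{\mathbb V}}

\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\J{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}

\def\G{{\Gamma}}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\pr{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Families of Irregular Varieties]
{Families of Irregular Varieties over Locally Symmetric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

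\section{Introduction}

This paper concerns the question of whether varieties of general type can vary
in a smooth family over a locally symmetric variety of rank at least two.
Curves cannot. We prove that the same is true of all irregular surfaces and, in
every dimension, of all varieties whose Albanese map has general fiber of
dimension at most one. We work over $\C$. By a {\it smooth family} we mean a
smooth projective morphism $f : X \to B$ with connected fibers $X_b$. The
{\it Albanese dimension} of $X_b$ is the dimension of its image in its Albanese
variety. It does not depend on $b$.

Only the fundamental group of the base will matter.

\begin{definition}\label{base}
A smooth connected quasi-projective variety $B$ is a {\it higher rank base} if
some finite index subgroup of $\pi_1(B)$ is isomorphic to an arithmetic subgroup
of a connected, simply connected, almost $\Q$-simple group $G$ of real rank
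$\ge 2$.
\end{definition}

By Margulis's arithmeticity theorem, the quotient of a bounded symmetric domain
of rank $\ge 2$ by a torsion free irreducible lattice is a higher rank base.
Examples are the moduli spaces $\A_g[l]$ of principally polarized abelian
varieties with $g \ge 2$ and level $l\ge 3$, and Hilbert modular varieties of
dimension $\ge 2$ with level structure. The class is closed under passing to
finite \'etale covers and under deleting closed subsets of codimension $\ge 2$.

\begin{bigtheorem}\label{isotrivial}
Let $X \to B$ be a smooth family of $n$-dimensional varieties of general type
over a higher rank base. If the fibers have Albanese dimension $\ge n-1$, then
any two of them are birational. If their canonical bundles are also ample, then
any two of them are isomorphic.
\end{bigtheorem}

No relation between $n$ and the rank of $B$ is assumed. The next result
determines all smooth families inside an abelian scheme $\A \to B$ with {\it no
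isotrivial part}, that is, one for which no non-zero element of $H_1(A_b,\Q)$
has a finite monodromy orbit.

\begin{bigtheorem}\label{cosets}
Let $\A \to B$ be an abelian scheme with no isotrivial part over a higher rank
base, and let $X \subset \A$ be a closed subvariety which is smooth over $B$.
After a finite \'etale base change, each component of $X$ is the translate of an
abelian subscheme by a torsion section.
\end{bigtheorem}

For instance, the universal abelian variety over $\A_g[l]$ has no subvariety
that is smooth over $\A_g[l]$ of relative dimension strictly between $0$ and
$g$.

Both theorems rest on the following statement about monodromy.

\begin{bigtheorem}\label{monodromy}
Let $X \to B$ be a smooth family of $n$-dimensional varieties over a higher rank
base. Suppose that some fiber $X_b$ satisfies one of the following conditions:
\begin{enumerate}
\item $\chi(\cO_{X_b}) \neq 0$;
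\item $X_b$ is of general type and has Albanese dimension $\ge n-1$.
\end{enumerate}
Then $\pi_1(B)$ acts on $H^1(X_b,\Z)$ through a finite group. In particular,
the family of Albanese varieties is isotrivial.
\end{bigtheorem}

The first condition holds for every surface of general type and, by Yau's
inequality, for every threefold with ample canonical bundle.

\begin{remark}
\begin{enumerate}
\item The rank condition is needed. The curves $y^5 = x(x-1)(x-t)$ form a
non-isotrivial smooth family over the modular curve of level $2$.
\item The universal abelian variety shows that ``general type'' cannot be
dropped from Theorem~\ref{isotrivial}. Its blow up along the zero section shows
that $\chi(\cO)$ cannot be replaced by the topological Euler characteristic in
Theorem~\ref{monodromy}.
\item The family of theta divisors shows that it is not enough for the general
fiber to be smooth.
\item We do not know whether Theorem~\ref{isotrivial} holds without the
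condition on the Albanese dimension. Our method says nothing when $b_1(X_b)=0$.
\end{enumerate}
\end{remark}

The proof of Theorem~\ref{monodromy} compares two computations of a class in
$H^2$ of a finite cover of $B$. Twisting the cohomology of the fibers by the
$k$th power of a character of large prime order gives a variation of Hodge
structure on such a cover. We regard the integral first Chern class of one of
its Hodge bundles as a function of $k$. The underlying local systems are Galois
conjugates of one another, and superrigidity then forces this function to agree,
at each $k$, with one of a bounded number of {\it affine} functions. On the
other hand, the determinant of the Hodge bundle comes from a non-degenerate line
bundle on the Picard scheme, which makes the function {\it quadratic}. Its
leading coefficient is a torsion class, essentially the classical multiplier of
a theta function with characteristic, and it is non-zero when the Albanese
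variety moves.

The earlier results that we know of concern fibers of dimension at most one. For
smooth families of curves over locally symmetric varieties, isotriviality was
proved by Hain \cite{hain}, by using the rigidity of lattices to show that a
non-zero class in $H^2$ would have to vanish. It also follows from the theorem
of Farb and Masur \cite{farb-masur} on homomorphisms to mapping class groups,
and from Mok's metric rigidity \cite{mok}; see Rapion \cite{rapion} for recent
work over $\A_g[l]$. These arguments use special properties of mapping class
groups or of the moduli space of curves. The case of Theorem~\ref{cosets} in
which $X$ is a section of a Kuga family is the theorem of Mok and To
\cite{mok-to}. Twists by characters were used by Lawrence and Sawin \cite{ls},
and by Javanpeykar, Kr\"amer, Lehn and Maculan \cite{jklm}, to study families of
subvarieties of a {\it fixed} abelian variety. Our Proposition~\ref{product} is
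a variant of their theorem of the fixed part. To our knowledge, all three
theorems are new already for families of surfaces.

\section{Background and Definitions}

The theorems are insensitive to finite \'etale base change. We therefore assume
from now on that $\G = \pi_1(B)$ is an arithmetic subgroup of $G(\Q)$, with $G$
as in (\ref{base}). It is Zariski dense in $G$. Local systems are complex and of
finite rank unless we say otherwise. We call one {\it algebraic} if it is the
restriction to $\G$ of a rational representation of $G_\C$, and {\it finite} if
its monodromy group is finite.

Margulis's superrigidity theorem \cite[Ch.~VIII]{margulis} says that every
representation $\phi$ of $\G$ agrees on a finite index subgroup with a rational
representation $\tilde\phi$ of $G_\C$. By density,
$\gamma \mapsto \tilde\phi(\gamma)^{-1}\phi(\gamma)$ commutes with $\tilde\phi$
and is a representation with finite image. This has three consequences.
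\begin{enumerate}
\item[(R1)] Every local system on $B$ is a direct sum of local systems
$V\otimes W$, where $V$ is irreducible and algebraic and $W$ is irreducible and
finite. Each such $V \otimes W$ is irreducible.
\item[(R2)] The group $H_1(B,\Z)$ is finite. Hence a non-trivial local system of
rank one has non-zero first Chern class in $H^2(B,\Z)$.
\item[(R3)] There are only countably many isomorphism classes of local systems
on $B$.
\end{enumerate}
We also use strong approximation \cite[Thm.~7.12]{pr}: for all but finitely many
primes $\ell$, the group $\G$ is a dense subgroup of $G(\Z_\ell)$.

By a {\it variation} we mean a polarizable complex variation of Hodge structure.
Its {\it Hodge bundles} are the quotients $F^p/F^{p+1}$. Deligne
\cite[1.12--1.13]{deligne} proved that a variation over a smooth
quasi-projective variety is a direct sum of variations whose local systems are
irreducible, and that an irreducible local system underlies at most one
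variation, up to a shift of the index $p$.

Let $X \to B$ be a smooth family and $\A \to B$ an abelian scheme. We call a
$B$-morphism $a : X \to \A$ {\it generating} if
$H^1(A_b,\Q) \to H^1(X_b,\Q)$ is injective, and an {\it Albanese morphism} if
this map is bijective. Albanese morphisms exist. Take $\A$ to be the dual of
$\Pic^0(X/B)$ and choose a zero-cycle $\zeta$ of degree $N>0$ on the generic
fiber. The rational map $z \mapsto \operatorname{alb}(Nz - \zeta)$ is a
morphism, because $X$ is smooth and the fibers of $\A$ contain no rational
curves.

For a smooth projective variety $Y$, set
$$
V^0(Y) = \{P \in \Pic^0 Y : H^0(Y,\omega_Y\otimes P) \neq 0\}.
$$
By Green--Lazarsfeld \cite{gl} and Simpson \cite{simpson}, each component of
$V^0(Y)$ has the form $\tau + T$, where $T$ is an abelian subvariety and $\tau$
is a torsion point.

\begin{theorem}[{Chen--Hacon \cite[Thm.~1]{ch}, Jiang--Sun \cite[Thm.~1.1]{js}}]
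\label{generate}
If $Y$ is of general type and has Albanese dimension $\ge \dim Y - 1$, then
these abelian subvarieties $T$ generate $\Pic^0 Y$. \qed
\end{theorem}

Finally, for a perverse sheaf $Q$ on an abelian variety $A$, let $S^i(Q)$ be the
set of rank one local systems $\rho$ on $A$ with $H^i(A,Q\otimes\rho)\neq 0$. It
is a Zariski closed subset of the torus
$\operatorname{Hom}(\pi_1(A),\C^\ast)$.

\begin{theorem}[{Schnell \cite[Thms.~4.1 and 5.1]{schnell}}]\label{schnell}
The set $S^i(Q)$ has codimension $\ge 2|i|$. If $Q$ is simple then, up to a
twist by a rank one local system, $Q = u^\ast Q'[k]$, where $u : A \to A'$ is
the quotient by an abelian subvariety of dimension $k \ge 0$, and $Q'$ is a
perverse sheaf for which $S^0(Q')$ consists of all rank one local systems on
$A'$. \qed
\end{theorem}

In the second assertion, $S^{-k}(Q)$ contains a translate of the character torus
of $A'$. It therefore has a component of codimension exactly $2k$.

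\section{Hodge Bundles over Higher Rank Bases}

For $\sigma \in \Aut \C$, denote by $\V^\sigma$ the local system obtained from
$\V$ by applying $\sigma$ to its monodromy matrices. It is essential that the
constant in the next result does not grow when $B$ is replaced by a finite
cover.

\begin{proposition}\label{affine}
For each $r$ there is a number $M$, depending only on $G$ and $r$, with the
following property. Let $\V$ be a local system of rank $\le r$ on $B$, and let
$m$ be the order of $H_1(B,\Z)$. There is a set $\Sigma$ of at most $M$ pairs of
elements of $H^2(B,\Z)$ such that, whenever $\sigma \in \Aut\C$ raises the $m$th
roots of unity to the $k$th power and $\mathcal H$ is a Hodge bundle of a
variation with local system $\V^\sigma$, we have
$$
c_1(\mathcal H) = s + kt \quad\text{for some } (s,t) \in \Sigma.
$$
\end{proposition}

\begin{proof}
The group $G_\C$ has only finitely many irreducible representations of dimension
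$\le r$, say $N$. Let $S$ be the subset of $H^2(B,\Z)$ consisting of $0$ and the
first Chern classes of the Hodge bundles of all variations on the corresponding
local systems. By Deligne's uniqueness statement, $|S| \le Nr+1$.

Write $\V = \bigoplus_j V_j\otimes W_j$ as in (R1). Let $\Sigma$ be the set of
pairs $(s,t)$ where $s$ is a sum of $r$ elements of $S$ and
$$
t = \sum_j m_j\, c_1(W_j), \qquad 0 \le m_j \le \dim V_j.
$$
It has at most $M = 2^r(Nr+1)^r$ elements.

Suppose that $\V^\sigma$ underlies a variation. This variation is a direct sum
of variations on the irreducible local systems $V_j^\sigma\otimes W_j^\sigma$.
Here $V_j^\sigma$ is algebraic, because $\G \subset G(\Q)$. The local system
$W_j^\sigma$ is finite, and so is a variation with a single Hodge bundle. Since
$V_j^\sigma$ is a summand of
$(V_j^\sigma\otimes W_j^\sigma)\otimes (W_j^\sigma)^\ast$, it too underlies a
variation. By uniqueness, the variation on $V_j^\sigma\otimes W_j^\sigma$ is a
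shift of the tensor product. Hence
$$
\mathcal H \cong \bigoplus_j \mathcal H_j \otimes W_j^\sigma,
$$
where $\mathcal H_j$ is zero or a Hodge bundle of $V_j^\sigma$. The character
$\det W_j$ takes values in the $m$th roots of unity, so
$\det W_j^\sigma = (\det W_j)^k$. Therefore
$$
c_1(\mathcal H) = \sum_j (\dim W_j)\, c_1(\mathcal H_j)
+ k\sum_j (\operatorname{rank} \mathcal H_j)\, c_1(W_j).
$$
This has the required form, as $\sum_j \dim W_j \le r$.
\end{proof}

\section{Line Bundles along Torsion Sections}\label{torsion}

Let $\pi : \J \to B$ be an abelian scheme. Fix $b \in B$ and set
$\Lambda = H_1(J_b,\Z)$. As a smooth manifold,
$$
\J = (\Lambda\rtimes\G)\backslash (\widetilde B \times \Lambda_\R),
$$
where $\widetilde B$ is the universal cover of $B$. Given a prime $\ell$ and
$x \in \Lambda - \ell\Lambda$, let $\G_x$ be the stabilizer of $x$ mod $\ell$
and $B_x$ the corresponding finite cover of $B$. For $k \in \Z$, the torsion
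point $kx/\ell$ of $J_b$ extends to a morphism
$$
s_{kx} : B_x \to \J, \qquad \tilde b \mapsto (\tilde b, kx/\ell).
$$

Let $L$ be a line bundle on $\J$. The first Chern class of its restriction to
$J_b$ is a $\G$-invariant alternating form $E$ on $\Lambda$. For
$\gamma \in \G_x$ the integer $E(x,\gamma x)$ is divisible by $\ell$, and
\begin{equation}\label{multiplier}
\gamma \mapsto \exp\big(2\pi i\, E(x,\gamma x)/\ell^2\big)
\end{equation}
is a character of $\G_x$ of order dividing $\ell$. Denote the first Chern class
of the associated local system by $\theta_x \in H^2(B_x,\Z)$. Then
$\ell\theta_x = 0$.

\begin{proposition}\label{quadratic}
There are $\alpha,\beta \in H^2(B_x,\Z)$ and a sign $\epsilon$ such that, for
all $k \in \Z$,
$$
2c_1(s_{kx}^\ast L) = \alpha + k\beta + \epsilon k^2\theta_x.
$$
\end{proposition}

\begin{proof}
Let $u \in \Lambda$ and $\gamma \in \G$ act on
$\widetilde B\times\Lambda_\R\times\C$ by
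$$
u(\tilde b,y,z) = (\tilde b,\, y+u,\, e^{2\pi i E(u,y)}z), \qquad
\gamma(\tilde b,y,z) = (\gamma\tilde b,\gamma y,z).
$$
As $E$ is integral and invariant, this is an action of $\Lambda\rtimes\G$. The
quotient is a smooth complex line bundle $N$ on $\J$. From the formulas, its
Chern class on a fiber is $\pm 2E$, its pullback under multiplication by $k$ is
$N^{\otimes k^2}$, and $s_x^\ast N$ is the flat bundle given by
(\ref{multiplier}) or its inverse. So
$c_1(s_{kx}^\ast N) = \pm k^2\theta_x$, with a sign independent of $k$.

Choose the sign in $\delta = 2c_1(L) \pm c_1(N)$ so that $\delta$ vanishes on
the fibers. Write $\delta = \pi^\ast\delta_0 + \delta_1$, where $\delta_0$ is
the restriction of $\delta$ to the zero section. By the Leray spectral sequence,
the group of classes in $H^2(\J,\Z)$ that vanish both on the fibers and on the
zero section injects into $H^1(B,R^1\pi_\ast\Z)$. Multiplication by $k$ on $\J$
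acts on the latter group as $k$. Hence
$[k]^\ast\delta = \pi^\ast\delta_0 + k\delta_1$. Pulling this back along $s_x$
gives the result.
\end{proof}

\begin{lemma}\label{nonzero}
Suppose that $E$ is non-degenerate and that $\Lambda_\C$ is a non-trivial
algebraic local system. There is a non-zero integral quadratic form $q$ on
$\Lambda$ such that $\theta_x \neq 0$ whenever $\ell$ is sufficiently large and
$q(x) \not\equiv 0 \bmod \ell$.
\end{lemma}

\begin{proof}
The action of $G$ on $\Lambda_\C$ is defined over $\Q$, since $\G$ is Zariski
dense. Choose $\xi$ in the rational Lie algebra of $G$ which acts as a non-zero
endomorphism of $\Lambda$. The bilinear form $E(x,\xi y)$ is symmetric because
$E$ is invariant, and non-zero because $E$ is non-degenerate. So
$q(x) = E(x,\xi x)$ is not zero.

For large $\ell$ we have $\exp(\ell\xi) \in G(\Z_\ell)$. By strong
approximation, some $\gamma \in \G$ acts on $\Lambda/\ell^2\Lambda$ as
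$1+\ell\xi$. This $\gamma$ lies in $\G_x$, and the value of (\ref{multiplier})
on it is $\exp(2\pi i\, q(x)/\ell)$. If $q(x) \not\equiv 0 \bmod \ell$, the
character is non-trivial, and $\theta_x \neq 0$ by (R2) applied to $B_x$.
\end{proof}

\section{Families of Albanese Varieties}

We now play (\ref{affine}) off against (\ref{quadratic}).

\begin{theorem}\label{key}
Let $f : X \to B$ be a smooth family over a higher rank base and $a : X \to \A$
a generating morphism to an abelian scheme. Suppose that, for some $p$ and some
$b \in B$,
$$
H^0(X_b,\Omega^p_{X_b}\otimes a^\ast P) \neq 0
\quad\text{for all } P \in \Pic^0 A_b.
$$
Then the monodromy group of $H^1(A_b,\Z)$ is finite.
\end{theorem}

Let $\J$ be the dual of $\A$ and $\cP$ the Poincar\'e bundle on
$\A\times_B\J$, trivialized along both zero sections. We use the notation of
Section~\ref{torsion} for $\J$.

The torsion point $kx/\ell$ of $J_b$ is a character of $H_1(A_b,\Z)$. Extend it
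to
$$
\pi_1(\A\times_B B_x) = H_1(A_b,\Z)\rtimes\G_x
$$
by making it trivial on $\G_x$, and call the resulting local system $\rho_{kx}$.
Its associated line bundle is the pullback $\cP_{kx}$ of $\cP$ along $s_{kx}$,
since the two agree on each fiber and on the zero section. Keeping the names $f$
and $a$ after base change to $B_x$, set
$$
\V_{kx} = R^p f_\ast(a^\ast\rho_{kx}).
$$
This is a summand of the cohomology of a cyclic \'etale cover of
$X\times_B B_x$. So it underlies a variation, one of whose Hodge bundles is
$$
\mathcal H_{kx} = f_\ast(\Omega^p_{X/B}\otimes a^\ast\cP_{kx}).
$$
The rank of $\V_{kx}$ is at most the number $r$ of $p$-cells in a cell
decomposition of $X_b$. If $\sigma \in \Aut\C$ raises the $\ell$th roots of
unity to the $k$th power, then
\begin{equation}\label{conjugate}
\V_x^\sigma \cong \V_{kx}.
\end{equation}

For $P \in J_b$ put $h(P) = h^0(X_b,\Omega^p_{X_b}\otimes a^\ast P)$. This is an
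upper semicontinuous function on $\J$. It is constant on the image of each
$s_{kx}$, where it is the rank of $\mathcal H_{kx}$. Points of prime order are
dense in every fiber of $\J$, so the hypothesis of (\ref{key}) implies that the
minimum $e$ of $h$ on $\J$ is positive. Let $U \subset \J$ be the Zariski open
set on which $h = e$. Set
$$
\E = \pr_{2\ast}\big(\pr_1^\ast\Omega^p_{X/B}\otimes(a\times 1)^\ast\cP\big),
\qquad L = \big({\textstyle\bigwedge^e}\E\big)^{\ast\ast},
$$
where $\pr_1$ and $\pr_2$ are the projections of $X\times_B\J$. The sheaf $\E$
is torsion free of rank $e$, and $L$ is a line bundle since $\J$ is smooth. By
Grauert's theorem, $\E$ is locally free on $U$ and commutes with base change
there. If the point $kx/\ell$ lies in $U$, then so does the whole image of
$s_{kx}$, and
\begin{equation}\label{det}
s_{kx}^\ast L \cong \det \mathcal H_{kx}.
\end{equation}

\begin{lemma}\label{nondeg}
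The alternating form $E$ of $L$ is non-degenerate.
\end{lemma}

\begin{proof}
Take $b$ general, so that $J_b$ meets $U$ and the locus where $\E$ is not
locally free meets $J_b$ in codimension $\ge 2$. Fix $P \in U\cap J_b$. For
$y \in A_b$, write $\cP^y$ for the restriction of $\cP$ to $\{y\}\times J_b$.

A point $z \in X_b$ and a linear form on the fiber of $\Omega^p_{X_b}$ at $z$
define an evaluation map $\E|_{J_b} \to \cP^{a(z)}$. For $(z_1,\dots,z_e)$ in a
dense open subset of $X_b^e$, we can choose the linear forms so that
$$
\E|_{J_b} \to \cP^{a(z_1)}\oplus\dots\oplus\cP^{a(z_e)}
$$
is an isomorphism at $P$. The determinant of this map is defined off a set of
codimension $\ge 2$, and so extends to a non-zero section of
$$
L^{-1}|_{J_b}\otimes\cP^{a(z_1)+\dots+a(z_e)}.
$$

Let $J_0 \subset J_b$ be the abelian subvariety defined by the kernel of $E$. A
line bundle with Chern class $-E$ which has a non-zero section is trivial on
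$J_0$ \cite[\S3.3]{bl}. So the image of $a(z_1)+\dots+a(z_e)$ under the
surjection $A_b \to \Pic^0 J_0$ does not depend on the $z_i$. Thus
$X_b \to \Pic^0 J_0$ is constant. Since $a$ is generating, $J_0 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
By superrigidity we may replace $B$ by a finite cover and assume that
$\Lambda_\C$ is algebraic. Suppose that it is non-trivial. Choose the base point
$b$ so that $J_b$ meets $U$. By (\ref{nondeg}), there is a quadratic form $q$ as
in (\ref{nonzero}). Let $M$ be the constant of (\ref{affine}) for $G$ and $r$.

The set $J_b - U$ is closed and has Haar measure zero, so the proportion of
$\ell$-torsion points that lie in it tends to $0$ as $\ell\to\infty$. So does
the proportion on which $q$ vanishes mod $\ell$. Partition the non-zero
$\ell$-torsion points according to the cyclic group they generate. We see that
for each large $\ell$ there is an $x$ with $\theta_x \neq 0$ such that
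$kx/\ell \in U$ for at least $(\ell-1)/2$ non-zero residue classes $k$ mod
$\ell$. Fix such $\ell$ and $x$ with $(\ell-1)/2 > 2M$.

Let $m$ be the order of $H_1(B_x,\Z)$. Represent each of these residue classes
by an integer $k$ prime to $\ell m$, and choose $\sigma \in \Aut\C$ which raises
the $(\ell m)$th roots of unity to the $k$th power. Apply (\ref{affine}) to the
local system $\V_x$ on $B_x$. By (\ref{conjugate}) and (\ref{det}),
$$
c_1(s_{kx}^\ast L) = s + kt
$$
for one of at most $M$ pairs $(s,t)$. Some pair occurs for three integers
$k_1,k_2,k_3$ that are distinct mod $\ell$. By (\ref{quadratic}),
$$
\epsilon k_i^2\,\theta_x + k_i(\beta - 2t) + (\alpha - 2s) = 0
\qquad (i = 1,2,3).
$$
So $\theta_x$ is killed by the Vandermonde determinant
$\prod_{i<j}(k_j - k_i)$, which is prime to $\ell$. It is also killed by $\ell$.
Hence $\theta_x = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{monodromy}]
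Let $a : X \to \A$ be an Albanese morphism and $\J$ the dual of $\A$. By Hodge
symmetry for unitary local systems, every $P \in J_b$ satisfies
$$
\chi(\cO_{X_b}) = \chi(a^\ast P^{-1})
= \sum_p (-1)^p\, h^0(X_b,\Omega^p_{X_b}\otimes a^\ast P).
$$
In case (1), the closed sets $\{P : h^0(\Omega^p_{X_b}\otimes a^\ast P) \neq 0\}$
therefore cover $J_b$. One of them is all of $J_b$, and (\ref{key}) applies.

Consider case (2). For $b' \in B$, let $\Sigma_{b'}$ be the inverse image of
$V^0(X_{b'})$ under the isogeny $J_{b'} \to \Pic^0 X_{b'}$. It is a finite union
of torsion translates of abelian subvarieties. Hodge numbers twisted by a
character of finite order are locally constant, so parallel transport preserves
the torsion points of these sets, and hence the sets themselves (cf.\
\cite[Cor.~2.5]{ch}). After passing to a finite cover of $B$, we may assume that
monodromy preserves each component $\tau + T$ of $\Sigma_b$. The transports of
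$T$ then form an abelian subscheme $\cT$ of $\J$.

Let $m$ be the order of the torsion point $\tau$, and let $X'$ be a component of
the pullback to $X$ of the \'etale cover $[m] : \A \to \A$. Its Stein
factorization $X' \to B' \to B$ exhibits it as a smooth family over a finite
\'etale cover of $B$. The pullback of $\tau$ to a fiber $X'_{b'}$ lying over
$X_b$ is trivial. So the twist of the canonical bundle of $X'_{b'}$ by any
$P \in T$ has a non-zero section. The induced morphism from $X'$ to the dual of
$\cT\times_B B'$ is generating. By (\ref{key}), the monodromy group of
$H_1(T,\Q)$ is finite. By (\ref{generate}), these subspaces span $H_1(J_b,\Q)$,
which is isomorphic to $H^1(X_b,\Q)$.

In either case the family of Albanese varieties is isotrivial, by the theorem of
the fixed part.
\end{proof}

\section{Families with Constant Albanese Variety}

A constant Albanese variety does not by itself make a family isotrivial. The
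image of the Albanese map might move, and so might its discriminant. We rule
this out by a second use of rigidity.

\begin{proposition}\label{product}
Let $f : X \to B$ be a smooth family over a higher rank base, $A$ an abelian
variety, and $a : X \to A\times B$ a $B$-morphism. Then $Ra_\ast\C$ is a finite
direct sum of external products $K_j\boxtimes V_j$, where $K_j$ is a
constructible complex on $A$ and $V_j$ is a local system on $B$.
\end{proposition}

\begin{proof}
By the decomposition theorem \cite{bbd}, $Ra_\ast\C$ is a direct sum of shifts
of simple perverse sheaves. Let $K$ be one of them, and set $d = \dim B$. The
restriction $K_b$ of $K$ to $A\times\{b\}$ is, up to a shift, a summand of the
direct image of $\C_{X_b}$. So it too is a sum of shifts of simple perverse
sheaves. For a rank one local system $\rho$ on $A$, the complex
$$
F_\rho = R\pr_{B\ast}(K\otimes\rho)
$$
is, up to a shift, a summand of $Rf_\ast(a^\ast\rho)$. Its cohomology sheaves are
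therefore local systems. Their stalks are the groups $H^i(A,K_b\otimes\rho)$.

Some $K_b$ is non-zero. By (\ref{schnell}), some $F_\rho$ is non-zero, and so
every $K_b$ is non-zero. For general $b$, the complex $Q = K_b[-d]$ is perverse.
Applying (\ref{schnell}) to one of its simple summands gives an integer
$k \ge 0$ and an irreducible closed subset $S$ of $S^{-k}(Q)$ of codimension
$2k$ in the character torus. For $\rho$ in a dense open subset of $S$ we have
$H^i(A,Q\otimes\rho) = 0$ for $i < -k$. For such $\rho$, the lowest non-zero
cohomology sheaf of $F_\rho$ lies in degree $-d-k$.

The variety $S$ is not a countable union of proper closed subsets. So, by (R3),
there is a single irreducible local system $V$ on $B$ which embeds in this
lowest cohomology sheaf for a Zariski dense set of $\rho \in S$. For these
$\rho$,
\begin{equation}\label{global}
H^{-d-k}(A\times B,\, K\otimes\rho\otimes V^\ast) \neq 0.
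\end{equation}

Now project to $A$. Let $Q_j$ be the $j$th perverse cohomology sheaf of
$R\pr_{A\ast}(K\otimes V^\ast)$. It vanishes for $j < -d$, because
$\pr_A^\ast[d]$ is exact for the perverse t-structure \cite[4.2.4]{bbd}. There
is a spectral sequence
$$
H^i(A,Q_j\otimes\rho) \Longrightarrow
H^{i+j}(A\times B,\, K\otimes\rho\otimes V^\ast).
$$
If $Q_{-d}$ were zero, every $\rho$ satisfying (\ref{global}) would lie in one of
the finitely many sets $S^i(Q_j)$ with $i \le -k-1$. These have codimension
$\ge 2k+2$, so they cannot contain a dense subset of $S$. Thus $Q_{-d} \neq 0$.

By adjunction, the truncation map
$Q_{-d}[d] \to R\pr_{A\ast}(K\otimes V^\ast)$ gives a non-zero map of perverse
sheaves
$$
Q_{-d}\boxtimes V[d] \to K.
$$
The composition factors of the source are the sheaves $Q'\boxtimes V[d]$, where
$Q'$ is a composition factor of $Q_{-d}$. Being simple, $K$ is one of them.
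\end{proof}

\begin{proof}[Proof of Theorem~\ref{isotrivial}]
By Theorem~\ref{monodromy}, after a finite \'etale base change there is an
Albanese morphism $a : X \to A\times B$. By (\ref{product}), the image of $a$,
which is the support of $Ra_\ast\C$, has the form $Y_0\times B$. Moreover, there
is a smooth dense open subset $Y_1$ of $Y_0$ such that all the sheaves
$R^ia_\ast\C$ are local systems on $Y_1\times B$.

Let $X^\circ$ be the inverse image of $Y_1\times B$, and let
$X^\circ \to Z \to Y_1\times B$ be the Stein factorization. The variety $Z$ is
normal, and all fibers of the finite map $Z \to Y_1\times B$ have the same
cardinality, namely the rank of $a_\ast\C$. So this map is \'etale. After a
further finite \'etale base change, $Z = Y\times B$ for an \'etale cover $Y$ of
$Y_1$. This cover is connected, as it is the image of $X_b^\circ$. We obtain a
surjective projective morphism with connected fibers
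$$
\varphi : X^\circ \to Y\times B
$$
for which all $R^i\varphi_\ast\C$ are local systems. If the Albanese dimension
is $n$, each map $X_b^\circ \to Y$ is birational and we are done.

Suppose that the Albanese dimension is $n-1$. Let $O \subset Y\times B$ be the
open set over which $\varphi$ is smooth. It meets every slice $Y\times\{b\}$, by
generic smoothness of $X_b^\circ \to Y$ and the smoothness of $f$. The fibers
over $O$ are curves, of genus $g \ge 2$ since $X_b$ is of general type. Every
fiber of $\varphi$ has topological Euler characteristic $2-2g$.

We claim that for general $y \in Y$, the complement of
$O_y = \{b : (y,b) \in O\}$ has codimension $\ge 2$ in $B$. For such $y$, the
set $O_y$ is non-empty and $X^\circ \to Y$ is smooth along its fiber $X_y$. So
$O_y$ is the set over which $X_y \to B$ is smooth. If its complement contained a
divisor, then by Bertini's theorem the part of $X_y$ over a general curve section
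of $B$ would be a smooth surface, fibered in curves of genus $g$, with a singular
fiber. Such a fiber has Euler characteristic $> 2-2g$
\cite[III.11.4--11.5]{bhpv}. This proves the claim.

As in \cite{hain}, we use that deleting a set of codimension $\ge 2$ leaves the
fundamental group unchanged. Thus $O_y$ is a higher rank base. By
Theorem~\ref{monodromy} and Torelli's theorem, the curves over $O_y$ are all
isomorphic. Since $O\times_Y O$ is irreducible and the moduli space of curves is
separated, this holds for every $y$.

It remains to exclude twisting. Fix $b_0 \in B$. Shrink $Y$ so that
$Y\times\{b_0\} \subset O$ and the automorphism groups of the curves
$\varphi^{-1}(y,b_0)$ all have the same order. Let $I \to O$ be the scheme whose
fiber over $(y,b)$ consists of the isomorphisms
$\varphi^{-1}(y,b_0) \to \varphi^{-1}(y,b)$. It is finite and unramified with
fibers of constant cardinality, and so is \'etale. An isomorphism of curves of
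genus $\ge 2$ is determined by its action on $H^1$, and $R^1\varphi_\ast\C$ is a
local system on all of $Y\times B$. Hence the monodromy of $I$ factors through
$\pi_1(Y\times B)$, and $I$ extends to a finite \'etale cover of $Y\times B$.
This cover has a section over $Y\times\{b_0\}$, the identity. It therefore has a
section over every slice $Y\times\{b\}$. Such a section is a birational map from
$X_{b_0}$ to $X_b$.

The last assertion holds because a smooth projective variety with ample
canonical bundle is the Proj of its canonical ring, which is a birational
invariant.
\end{proof}

\section{Subvarieties of Abelian Schemes}

\begin{proof}[Proof of Theorem~\ref{cosets}]
After a finite \'etale base change, and after replacing $X$ by a component, we
may assume that $X \to B$ is a smooth family. The identity component of the
stabilizer of its generic fiber extends to an abelian subscheme $\cS$ of $\A$,
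and $X$ is invariant under $\cS$. The quotient $X/\cS \subset \A/\cS$ is again
a smooth family. By semisimplicity, $\A/\cS$ has no isotrivial part. So we may
assume that $\cS = 0$, and must show that $X$ is a torsion section.

Suppose that the fibers have positive dimension. A general fiber has finite
stabilizer, and so is of general type by Ueno's theorem
\cite[Thm.~10.9]{ueno}. It also has maximal Albanese dimension. By
Theorem~\ref{monodromy}, the monodromy group of $H_1(X_b,\Q)$ is finite. But the
image of $H_1(X_b,\Q)$ in $H_1(A_b,\Q)$ is non-zero, contrary to the hypothesis
on $\A$.

So $X$ is a section. It defines an extension of admissible variations of
rational mixed Hodge structure
$$
0 \to \mathbb H \to \mathbb E \to \Q \to 0,
$$
where $\mathbb H$ has fibers $H_1(A_b,\Q)$ and the extension class at $b$ is the
image of the point $X_b$ in $A_b\otimes\Q$. By (R1), the sequence splits as a
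sequence of local systems. Since $\mathbb H$ has no invariants, the invariants of
$\mathbb E$ map isomorphically onto $\Q$. By the theorem of the fixed part
\cite[(4.19)]{sz}, they form a mixed Hodge substructure of every fiber. Hence
the section is torsion at every point, and so it is a torsion section.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhpv}
W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven:
{\it Compact Complex Surfaces}, second edition, Springer, 2004.

\bibitem{bbd}
A.~Beilinson, J.~Bernstein, P.~Deligne:
{\it Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{bl}
C.~Birkenhake, H.~Lange:
{\it Complex Abelian Varieties}, second edition, Springer, 2004.

\bibitem{ch}
J.~A.~Chen, C.~Hacon:
{\it Pluricanonical maps of varieties of maximal Albanese dimension},
Math.\ Ann.\ 320 (2001), 367--380.

\bibitem{deligne}
P.~Deligne:
{\it Un th\'eor\`eme de finitude pour la monodromie}, in Discrete Groups in
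Geometry and Analysis, Progr.\ Math.\ 67, Birkh\"auser, 1987, 1--19.

\bibitem{farb-masur}
B.~Farb, H.~Masur:
{\it Superrigidity and mapping class groups}, Topology 37 (1998), 1169--1176.

\bibitem{gl}
M.~Green, R.~Lazarsfeld:
{\it Higher obstructions to deforming cohomology groups of line bundles},
J.~Amer.\ Math.\ Soc.\ 4 (1991), 87--103.

\bibitem{hain}
R.~Hain:
{\it Locally symmetric families of curves and Jacobians}, in Moduli of Curves
and Abelian Varieties, Aspects Math.\ E33, Vieweg, 1999, 91--108.

\bibitem{jklm}
A.~Javanpeykar, T.~Kr\"amer, C.~Lehn, M.~Maculan:
{\it The monodromy of families of subvarieties on abelian varieties},
arXiv:2210.05166.

\bibitem{js}
Z.~Jiang, H.~Sun:
{\it Cohomological support loci of varieties of Albanese fiber dimension one},
Trans.\ Amer.\ Math.\ Soc.\ 367 (2015), 103--119.

\bibitem{ls}
B.~Lawrence, W.~Sawin:
{\it The Shafarevich conjecture for hypersurfaces in abelian varieties},
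arXiv:2004.09046.

\bibitem{margulis}
G.~Margulis:
{\it Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{mok}
N.~Mok:
{\it Metric Rigidity Theorems on Hermitian Locally Symmetric Manifolds},
World Scientific, 1989.

\bibitem{mok-to}
N.~Mok, W.-K.~To:
{\it Eigensections on Kuga families of abelian varieties, and finiteness of
their Mordell--Weil groups}, J.~Reine Angew.\ Math.\ 444 (1993), 29--78.

\bibitem{pr}
V.~Platonov, A.~Rapinchuk:
{\it Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{rapion}
\'E.~Rapion:
{\it Isotriviality of families of curves parametrized by $\A_g(n)$},
arXiv:2505.03699.

\bibitem{schnell}
C.~Schnell:
{\it Holonomic D-modules on abelian varieties},
Publ.\ Math.\ IH\'ES 121 (2015), 1--55.

\bibitem{simpson}
C.~Simpson:
{\it Subspaces of moduli spaces of rank one local systems},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 26 (1993), 361--401.

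\bibitem{sz}
J.~Steenbrink, S.~Zucker:
{\it Variation of mixed Hodge structure I}, Invent.\ Math.\ 80 (1985), 489--542.

\bibitem{ueno}
K.~Ueno:
{\it Classification Theory of Algebraic Varieties and Compact Complex Spaces},
Lecture Notes in Math.\ 439, Springer, 1975.

\end{thebibliography}

\end{document}
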